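\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\iff}{\leftrightarrow}
\newcommand{\AS}{{\sf AS}^+}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\eq}{\mathrel{\sf E}}

\title{Small Is Very Small, by Russell's Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Visser's small-is-very-small principle: if a restricted sequential theory proves that a property has a witness in a suitable definable cut, then it proves that there is a witness below some standard number. The theory need not be recursively enumerable and may contain any number of constants. For axioms and properties of complexity $n$, one constant-free cut of complexity $n+O(1)$ suffices.

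The proof runs Russell's paradox in an existentially closed model. It uses no arithmetized provability, no reflection principle, no cut elimination and no fixed point lemma. It also yields more than the principle: every consistent restricted sequential theory has a model in which the standard numbers are definable without parameters.
\end{abstract}

\maketitle

\section{Introduction}

Some theorems travel with a lot of luggage, and now and then one should check how much of it they need. We do this for Visser's \emph{small-is-very-small principle} \cite{V19}. The principle concerns theories that are \emph{sequential}, i.e., can code finite sequences, and \emph{restricted}, i.e., have axioms of bounded quantifier alternation depth. It provides a definable cut so short that a provable witness in the cut yields a provable witness below a standard number. Its ancestors are theorems of Friedman (see \cite{Sm}) and Kraj\'{\i}\v{c}ek \cite{Kr}, and the syntactic treatment of these in \cite{V93}.

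The proof in \cite{V19}, the only one we know of, has two parts. The first builds partial satisfaction predicates. It then verifies inside the theory, on suitable cuts, their commutation conditions, a substitution lemma, and the soundness of restricted proofs. The second part applies this soundness to a Rosser sentence and invokes cut elimination.

We replace both parts by the following argument. In an existentially closed model, an existential property can fail of an object only for an existential reason. Read a set $y$ of indices of existential properties as a name for their union, and let $\sigma(y)$ say that $y$ has the property it names. Let $D$ be the class of indices of properties incompatible with $\sigma$. A set $s\subseteq D$ cannot satisfy $\sigma$. The reason for this failure has a standard index in $D$, and that index must be missing from $s$. So the part of $D$ below $x$ forms a set just when $x$ is standard, and we have defined the standard numbers.

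To make this work we need a formula that enumerates the existential properties and is itself existential. It has to be correct for standard indices only, so there is no induction to be carried out inside the theory.

The idea of finding the standard numbers in an existentially closed model is an old one. For arithmetic it goes back to Robinson \cite{Ro} and to Hirschfeld and Wheeler \cite{HW}. The closest result we know is that of Adamowicz, Cord\'on-Franco and Lara-Mart\'{\i}n \cite{ACL}: the standard cut is $\Pi_1$-definable in each existentially closed model of $\mathrm{I}\Delta_0+\mathrm{exp}$. Other models of arithmetic with a definable standard cut were found by McAloon \cite{Mc} and by Lessan (see \cite{En}). Our diagonal step is Russell's, in the form familiar from Post's creative set \cite{Po}. Our contribution is a version of these ideas that works in every sequential theory, and its application to Visser's principle.

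\subsection{Plan of the Paper}
Section~\ref{basics} fixes the setting and proves two lemmas, one on universal formulas and one on existential closure. Section~\ref{main} contains the central argument and the principle. Section~\ref{cons} records two by-products. No result of \cite{V19} is used in our proofs. References to that paper follow the arXiv version of May 2018.

\section{Basic Notions and Two Lemmas}\label{basics}

\subsection{Complexity}
Signatures are finite and relational, except that we may add an arbitrary set of constants. Identity is always present. A formula is $\Sigma_n$ if it is logically equivalent to a prenex formula with $n$ alternating, possibly empty, blocks of quantifiers, the first existential. The class $\Pi_n$ is defined dually. Bounded quantifiers count as quantifiers.

For $n\geq 1$, these are the classes $\Sigma^\ast_n$ and $\Pi^\ast_n$ of \cite{V19}, up to logical equivalence. In particular, a formula whose complexity $\rho_0$ in the sense of that paper is at most $n$ is both $\Sigma_n$ and $\Pi_n$. For $n\geq 1$, the class $\Sigma_n$ is closed under $\wedge$, $\vee$ and $\exists$. Substituting formulas that are both $\Sigma_e$ and $\Pi_e$ for the atoms of a $\Sigma_n$-formula gives a $\Sigma_{n+e}$-formula.

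A theory is \emph{restricted} if it has a set of $\Sigma_n$-axioms for some $n$. We write $\mathcal M\prec_n\mathcal K$ if $\mathcal K$ extends $\mathcal M$ and the two agree on $\Sigma_n$-sentences with parameters from $\mathcal M$. In this case every $\Sigma_{n+1}$-sentence with parameters that is true in $\mathcal M$ is true in $\mathcal K$.

\subsection{Sequential Theories}\label{seq}
We use the definition of \cite{V19}. The finitely axiomatized theory $\AS$ has a signature $\mathfrak A$ consisting of $\in$, a predicate ${\sf N}$ for the \emph{numbers}, a predicate ${\sf E}$ for their equality, and predicates for order and for the graphs of the arithmetical operations. Its axioms say that the numbers modulo ${\sf E}$ satisfy ${\sf S}^1_2$, and that empty sets, singletons, unions, intersections and differences exist. Extensionality is not assumed.

A theory $U$ is \emph{sequential} if the symbols of $\mathfrak A$ have definitions under which $U$ proves $\AS$, with the domain and identity left unchanged. A choice of such definitions is a \emph{sequence scheme}.

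Arithmetical predicates are understood to hold of numbers only. For $q\in\omega$, we write $x=\num q$ for the $\Sigma_1$-formula saying that $x$ is reached from zero by $q$ successor steps. Such an $x$ is \emph{standard} and \emph{represents} $q$. A \emph{cut} is a class of numbers that contains zero, is closed downwards under $\leq$, and is closed under successor, $+$, $\times$ and $\omega_1$. Both ${\sf N}$ and the class of standard numbers are cuts.

We need three elementary facts about models of $\AS$.
\begin{enumerate}[(i)]
\item Any finitely many objects form a set, and any finitely many sets have a union.
\item For each recursive relation there is an arithmetical formula that agrees with it on the standard numbers. This already holds for Robinson's arithmetic; see \cite{HP}.
\item Any $a,b$ have a Kuratowski pair $\{\{a\},\{a,b\}\}$. The pair need not be unique, but it determines $a$ and $b$.
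\end{enumerate}
Let $\pi_0(w)$ and $\pi_1(w)$ be the two coordinates of $w$ if $w$ is a pair, and $w$ itself otherwise. These are total definable functions. Put $(w)_i:=\pi_0(\pi_1^i(w))$ for $i\in\omega$. By (iii), every finite sequence of objects has the form $(w)_0,\dots,(w)_l$.

\subsection{Universal Formulas}
Fix a finite relational signature $\Theta$ disjoint from $\mathfrak A$. Let $\Theta^+$ consist of $\Theta+\mathfrak A$ and four predicates: the graphs of $\pi_0$ and $\pi_1$, a unary $C$, and a ternary $G$. The last two will be defined shortly. In $\Theta^+$, the formulas $(w)_i=z$ are $\Sigma_1$.

Let $P_1,\dots,P_t$ list all predicates of $\Theta^+$ other than $C$, including identity and $G$, together with their negations. Put $P_0:=C$. We think of a set $X$ as a list of alleged facts, and define
\begin{align*}
P_j^X(a_1,\dots,a_r)&\;:\iff\;\exists u\in X\,\Bigl((u)_0=\num j\wedge\bigwedge_{1\leq i\leq r}(u)_i=a_i\Bigr) &&(1\leq j\leq t),\\
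P_0^X(Z)&\;:\iff\; Z\subseteq X.
\end{align*}
Here $r$ is the arity of $P_j$. The predicate $C$ says that the list is correct:
\[
C(X)\;:\iff\;\bigwedge_{1\leq j\leq t}\forall\vec a\,\bigl(P_j^X(\vec a)\to P_j(\vec a)\bigr).
\]

A \emph{pattern} is a formula $\varphi(v_0)=\exists v_1\dots\exists v_l\,\theta$, where $\theta$ is a disjunction of conjunctions of formulas $P_j(v_{i_1},\dots,v_{i_r})$ with $0\leq j\leq t$. We write $\varphi^X$ for the result of replacing each $P_j$ in $\varphi$ by $P_j^X$. Fix a G\"odel numbering in which the code of a pattern bounds $l$ and the codes of its disjuncts.

We let $G(f,y,X)$ say that there are a number $g\leq f$ and a set $\alpha$ such that:
\begin{itemize}
\item $g$ is a disjunct of the pattern $f$;
\item $\alpha$ assigns a unique object $\alpha(i)$ to each number $i\leq f$, and $\alpha(0)=y$;
\item for each $j\leq t$ and all $i_1,\dots,i_r\leq f$, if $P_j(v_{i_1},\dots,v_{i_r})$ is a conjunct of $g$, then $P_j^X(\alpha(i_1),\dots,\alpha(i_r))$.
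\end{itemize}
Here $\alpha(i)=a$ means $\exists u\in\alpha\,((u)_0\eq i\wedge(u)_1=a)$, the syntactic notions are expressed by (ii), and ``for each $j\leq t$'' is a finite conjunction. This definition depends only on the indices and arities of the $P_j$, and it unfolds to an $\mathfrak A$-formula. So there is no circularity in listing $G$ among the $P_j$.

Let $T$ be the conjunction of $\AS$ and the definitions of the four new predicates. Every model of $\AS$ of signature $\Theta+\mathfrak A$ expands to a model of $T$. Suppose that, in such a model, $f$ represents the code of a pattern $\varphi$. Then all numbers $\leq f$ are standard, and by (i) every assignment of objects to them is given by some $\alpha$. Hence
\begin{equation}\label{G}
G(f,y,X)\iff\varphi^X(y).
\end{equation}

\begin{lemma}\label{universal}
For each $n\geq 1$ there is a $\Sigma_n$-formula $W_n(f,y)$ of signature $\Theta^+$ with the following property. Every $\Sigma_n$-formula $\varphi(y)$ of signature $\Theta^+$ has an \emph{index}, i.e., a $q\in\omega$ such that $T\vdash f=\num q\to(W_n(f,y)\iff\varphi(y))$.
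\end{lemma}

\begin{proof}
We argue in an arbitrary model of $T$. Put
\[
W_1(f,y)\;:\iff\;\exists X\,\bigl(C(X)\wedge G(f,y,X)\bigr).
\]
By the definition of $C$, the formula $\neg C(X)$ is equivalent to a $\Sigma_1$-formula without $C$. So every $\Sigma_1$-formula in one variable is $T$-equivalent to a pattern $\varphi$. We take the code of $\varphi$ as its index. By \eqref{G}, it suffices to show
\[
\varphi(y)\iff\exists X\,\bigl(C(X)\wedge\varphi^X(y)\bigr).
\]
Suppose $C(X)$. Then $P_j^X$ implies $P_j$ for every $j$. For $j\geq 1$ this is the definition of $C$, and for $j=0$ it holds because a subset of a correct list is correct. The $P_j$ occur positively in $\varphi$, so $\varphi^X(y)$ implies $\varphi(y)$.

Conversely, suppose $\varphi(y)$, and choose values for the variables that make some disjunct true. For each of its conjuncts $P_j(\vec a)$ with $j\geq 1$, take an object with components $\num j,\vec a$. By (i), there is a set $X$ consisting of these objects and the members of the sets $Z$ for which $C(Z)$ is a conjunct. This $X$ lists only true facts, and $\varphi^X(y)$ holds.

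For the induction step, put
\[
W_{n+1}(f,y)\;:\iff\;\exists w\,\bigl((w)_0=y\wedge\neg W_n(f,w)\bigr).
\]
Write a given $\Sigma_{n+1}$-formula as $\exists z_1\dots\exists z_l\,\neg\psi(y,z_1,\dots,z_l)$, where $\psi$ is $\Sigma_n$. The formula $\psi((w)_0,\dots,(w)_l)$ is $\Sigma_n$, so it has a $W_n$-index. Since every sequence $y,z_1,\dots,z_l$ has the form $(w)_0,\dots,(w)_l$, this is also a $W_{n+1}$-index of the given formula.
\end{proof}

\subsection{Existential Closure}
The second lemma is the textbook construction of an existentially closed extension. It has nothing to do with sequentiality.

\begin{lemma}\label{closure}
For every $n$, every structure $\mathcal M$ has an extension $\mathcal K\succ_n\mathcal M$ with the following property. Suppose $\sigma(y)$ is a parameter-free $\Sigma_{n+1}$-formula and $\mathcal K\models\neg\sigma(s)$. Then there is a parameter-free $\Sigma_{n+1}$-formula $\varphi(y)$ such that $\mathcal K\models\varphi(s)$ and $\varphi(y)\wedge\sigma(y)$ is unsatisfiable.
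\end{lemma}

\begin{proof}
Put $\mathcal M_0:=\mathcal M$. Given $\mathcal M_i$, add names for its elements and consider the $\Sigma_n$- and $\Pi_n$-sentences true in it. Extend these to a maximal consistent set $\Gamma_i$ of $\Sigma_{n+1}$-sentences of the same language. Let $\mathcal M_{i+1}\succ_n\mathcal M_i$ be a model of $\Gamma_i$, and let $\mathcal K$ be the union of the chain.

We have $\mathcal M_i\prec_n\mathcal K$ for all $i$, by the usual induction on quantifier blocks: finitely many witnesses in $\mathcal K$ lie in some $\mathcal M_j$ with $j\geq i$, and $\mathcal M_i\prec_n\mathcal M_j$. Thus $\mathcal K$ inherits each $\Gamma_i$ from $\mathcal M_{i+1}$.

Suppose $s\in\mathcal M_i$ and $\mathcal K\models\neg\sigma(s)$. Then $\sigma(s)\notin\Gamma_i$. By maximality and compactness, $\sigma(s)$ is inconsistent with some conjunction $\psi(s,\vec b)$ of members of $\Gamma_i$, where $\vec b$ lists the names other than $s$. Take $\varphi(y):=\exists\vec z\,\psi(y,\vec z)$.
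\end{proof}

\section{The Principle}\label{main}

We first give the central argument, which concerns models. The principle then follows by compactness.

\begin{theorem}\label{standard}
There are a constant $c$, depending only on $\Theta$, and parameter-free $\Sigma_{n+c}$-formulas $J_n(x)$ of signature $\Theta+\mathfrak A$, such that for every $n$:
\begin{enumerate}[\upshape(a)]
\item $\AS$ proves that $J_n$ is a cut;
\item every model $\mathcal M$ of $\AS$ of signature $\Theta+\mathfrak A$ has an extension $\mathcal K\succ_n\mathcal M$ that satisfies $\AS$ and in which $J_n$ defines the standard numbers.
\end{enumerate}
\end{theorem}

\begin{proof}
The sentence $T$ is $\Sigma_d$ for some $d$. We may assume $n\geq d$, since $J_d$ will serve for smaller $n$. Write $W$ for $W_{n+1}$ and define
\begin{align*}
\sigma(y)&\;:\iff\;\exists f\in y\;W(f,y),\\
D(f)&\;:\iff\;\forall y\,\bigl(W(f,y)\to\neg\sigma(y)\bigr),\\
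I(x)&\;:\iff\;{\sf N}(x)\wedge\exists s\,\bigl(\forall f\in s\;D(f)\;\wedge\;\forall f<x\,(D(f)\to\exists f'\in s\;\,f'\eq f)\bigr).
\end{align*}
Note that $\sigma$ is $\Sigma_{n+1}$. Expand $\mathcal M$ to a model of $T$, and let $\mathcal K$ be the extension given by Lemma~\ref{closure} for the signature $\Theta^+$. Since $n\geq d$, we have $\mathcal K\models T$. We claim that $I$ defines the standard numbers in $\mathcal K$.

If $x$ is standard, there are only finitely many numbers below $x$ modulo ${\sf E}$. So $I(x)$ holds by (i).

Suppose $x$ is nonstandard and $s$ witnesses $I(x)$. If $\sigma(s)$ holds, then $W(f,s)$ for some $f\in s$. This $f$ satisfies $D$, which gives $\neg\sigma(s)$. So $\neg\sigma(s)$ holds in any case. By Lemma~\ref{closure}, $s$ satisfies a $\Sigma_{n+1}$-formula $\varphi$ incompatible with $\sigma$. By Lemma~\ref{universal}, $\varphi$ has an index $q$. Every representative of $q$ satisfies $D$ and lies below $x$, so some representative $f'$ of $q$ belongs to $s$. From $\varphi(s)$ we get $W(f',s)$, and hence $\sigma(s)$. This contradiction proves the claim.

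Let ${\sf cut}(I)$ be the sentence saying that $I$ is a cut, and put
\[
J_n(x)\;:\iff\;{\sf N}(x)\wedge\bigl({\sf cut}(I)\to I(x)\bigr),
\]
with the four defined predicates unfolded. (This standard case distinction also appears in \cite[Section 5]{V19}.) In any model of $\AS$, the class $J_n$ equals $I$ if $I$ is a cut, and equals ${\sf N}$ otherwise. This gives (a). In $\mathcal K$ the first case obtains, which gives (b).

Finally, $J_n$ arises by substituting the $\Pi_{n+1}$-formula $D$ into a fixed formula and unfolding four fixed definitions. So it is $\Sigma_{n+c}$ for a fixed $c$.
\end{proof}

In a theory with a sequence scheme, we read $J_n$ and the arithmetical symbols through the scheme. This adds at most the complexity of the scheme to that of $J_n$.

\begin{theorem}[Small is very small]\label{sivs}
Let $\mathcal C$ be a set of constants of any cardinality. Let $U$ be a theory of signature $\Theta+\mathcal C$, not necessarily recursively enumerable, with a sequence scheme $\mathcal S$ of signature $\Theta$. Let $B(x)$ be a formula of signature $\Theta+\mathcal C$. Take $n\geq 1$ such that $B$ and the axioms of $U$ are $\Sigma_n$, and the formulas of $\mathcal S$ are both $\Sigma_n$ and $\Pi_n$.

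If $U\vdash\exists x\in J_n\,B(x)$, then $U\vdash\exists x\leq\num k\;B(x)$ for some $k\in\omega$.
\end{theorem}

\begin{proof}
Add the symbols of $\mathfrak A$ to the language, with the defining axioms given by $\mathcal S$. These axioms are $\Pi_n$. Suppose that no $k$ works. By compactness, there is a model $\mathcal M$ of $U$, of the defining axioms, and of all the $\Pi_n$-sentences
\[
\forall x\,\bigl(x=\num q\to\neg B(x)\bigr)\qquad(q\in\omega).
\]
Apply Theorem~\ref{standard} to the $(\Theta+\mathfrak A)$-reduct of $\mathcal M$, and interpret the constants in $\mathcal K$ as in $\mathcal M$. Since $\mathcal M\prec_n\mathcal K$, all the sentences just listed remain true in $\mathcal K$. There $J_n$ contains only standard numbers. So $\mathcal K$ is a model of $U$ in which $B$ has no witness in $J_n$, a contradiction.
\end{proof}

\begin{remark}
We compare Theorem~\ref{sivs} with \cite[Theorem 3.3]{V19}, of which Theorems 3.1 and 3.2 there are the finitely axiomatized cases. Visser takes $n$ large enough to bound the complexity of the axioms, and to exceed the complexities of the property and of the scheme by a fixed constant. Any such $n$ meets our hypotheses. As in his version, the cut contains no constants and does not otherwise depend on $U$ or $B$.

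The cut itself is a different formula. His $\Im_n$ is supplied by an existence theorem, at the end of \cite[Section 2]{V19}, as a cut of complexity $\mathfrak c_0n+O(1)$ on which restricted proofs are sound. Ours has complexity $n+O(1)$, and we do not analyze the particular formula he constructs. However, both that soundness property and Theorem~\ref{sivs} pass to subcuts. So $\Im_n\cap J_n$ also satisfies his existence theorem, with the same coefficient $\mathfrak c_0$. For this choice of the cut, his three theorems are instances of Theorem~\ref{sivs}.
\end{remark}

\begin{remark}
Visser's syntactic argument has a merit that ours lacks. It extracts $k$ from the given proof, and it needs only a weak metatheory with superexponentiation. Our argument supplies no bound on $k$.
\end{remark}

\section{Standardness and Soundness}\label{cons}

In \cite[Section 5]{V19}, Visser seeks a version of McAloon's theorem for sequential theories. He obtains models in which the standard numbers are the intersection of all definable cuts. Theorem~\ref{standard} shows that a single cut suffices.

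\begin{corollary}\label{mcaloon}
Let $U$ be a restricted sequential theory. For all sufficiently large $n$, every model $\mathcal M$ of $U$ has an extension $\mathcal K\succ_n\mathcal M$ that satisfies $U$ and in which $J_n$ defines the standard numbers.
\end{corollary}

\begin{proof}
Take $n$ so large that the axioms of $U$ and the defining axioms of its sequence scheme are $\Sigma_n$, and apply Theorem~\ref{standard}.
\end{proof}

The soundness results of \cite[Section 6]{V19} concern $\Sigma^0_1$- and $\Sigma^0_2$-sentences. On our cut, soundness holds for all arithmetical sentences.

\begin{corollary}
Let $U$ be a consistent restricted sequential theory, and let $n$ be as in Corollary~\ref{mcaloon}. If $U$ proves the relativization to $J_n$ of an arithmetical sentence, then that sentence is true.
\end{corollary}

\begin{proof}
In some model of $U$, the cut $J_n$ modulo ${\sf E}$ is the standard model of arithmetic.
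\end{proof}

\end{document}
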